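\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection.\alph{subsection}}
\newtheorem{mtheorem}{Theorem}
\newtheorem*{mcorollary}{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem*{remark*}{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\gE}{\mathfrak{E}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\hPsi}{\widehat\Psi}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\QH}{QH}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\gr}{gr}
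\DeclareMathOperator{\vol}{vol}

\title[Canonical Frobenius structures and quantum cohomology]{Canonical Frobenius structures of Laurent polynomials and quantum cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the canonical Frobenius structure of an arbitrary convenient and nondegenerate Laurent polynomial. We then give a necessary and sufficient condition on lattice points for this structure to be the quantum cohomology of a toric orbifold, for all Laurent polynomials with prescribed boundary monomials. The condition holds for the mirror of every toric Fano orbifold. For a weak Fano toric manifold it holds exactly when the anticanonical morphism is semismall; otherwise the quantum cohomology is not the canonical structure of any such Laurent polynomial.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Douai and Sabbah \cite{DS1} attach a canonical germ of Frobenius manifold $\Frob(f)$ to every convenient and nondegenerate Laurent polynomial $f$ on $U=(\CC^*)^n$, $n\geq2$. It comes from M.~Saito's solution to the Birkhoff problem \cite{MS}, which involves the complex conjugate of a Hodge filtration. In \cite[Theorem~2]{DS2} they determine $\Frob(f)$ for the function $\sum_iw_iu_i$ on the torus $\prod_iu_i^{w_i}=1$, extending a computation of Barannikov \cite{Bar}. By \cite{Mann,CCLT}, the answer is the quantum cohomology of the weighted projective space $\PP(w_0,\dots,w_n)$.

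In this article we compute $\Frob(f)$ for every $f$, and we determine the families of Laurent polynomials in which it is still given by quantum cohomology. Metrics are considered up to a nonzero constant. Two germs of Frobenius manifolds are called \emph{equivalent} if one is isomorphic to an analytic continuation of the other.

\subsection{}\label{ss:data}
Put $L=\ZZ^n$ and fix a lattice polytope $P$ having $0$ in its interior. Let $\cM$ be the space of nondegenerate Laurent polynomials $f=\sum_{c\in P\cap L}a_cu^c$ with Newton polytope $P$. Let $\Sigma_P$ be the fan of cones over the proper faces of $P$, and let $\nu(m)=\min\{\lambda\geq0\mid m\in\lambda P\}$ be the Newton degree.

Choose a projective simplicial fan $\Sigma$ refining $\Sigma_P$, with rays generated by lattice points $b_1,\dots,b_r$ of $\partial P$. This is always possible. We regard a cone $\sigma\in\Sigma$ as a subset of $\{1,\dots,r\}$, and we write $C(\sigma)$ for the smallest cone of $\Sigma_P$ containing it. These data define a toric orbifold $X$ \cite{BCS}, with toric divisors $D_1,\dots,D_r$. The class $c_1=\sum_iD_i$ is nef, and it is ample if and only if $\Sigma=\Sigma_P$. Every projective toric orbifold with nef $c_1$ arises in this way.

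A \emph{box element} is a point $v=\sum_iv_ib_i\in L$ with $0\leq v_i<1$, such that $\rho(v)=\{i\mid v_i\neq0\}$ is a cone of $\Sigma$. We put $v^*=\sum_{i\in\rho(v)}(1-v_i)b_i$. The orbifold cohomology is $H_X=\bigoplus_v\CC[D]\un_v$, where $\CC[D]\un_v$ is the cohomology of the orbit closure attached to $\rho(v)$. It is graded by $\deg D_i=1$ and $\deg\un_v=\nu(v)$, with grading operator $\Deg$. Its pairing is
\[
(x\un_v,x'\un_{v^*})=\int_vxx',\qquad\text{where }\int_vx:=\int_Xx\prod_{i\in\rho(v)}D_i.
\]
We denote by $\QH(X)$ the big quantum cohomology of $X$ near the large radius limit. It converges by \cite{CCIT2}.

\subsection{}\label{ss:thm1}
Let $s\in\QQ^r$ satisfy $\sum_is_ib_i\in L$, and put $\sigma(s)=\{i\mid s_i\notin-\NN\}$. Set $T_s=0$ if $\sigma(s)\notin\Sigma$. Otherwise the fractional parts $v_i$ of the $s_i$ define a box element $v$, and we set
\[
T_s=\prod_i(v_i+D_i)_{\lfloor s_i\rfloor}\,\un_v,\qquad(x)_k=\Gamma(x+k)/\Gamma(x).
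\]
Write $a_i=a_{b_i}$. For $m\in L$, consider the series
\begin{equation}\label{eq:Psi}
\Psi_m=\sum_{s,k}T_s\prod_i(\tau a_i)^{-s_i-D_i}\prod_c\frac{(-\tau a_c)^{k_c}}{k_c!}.
\end{equation}
Here $c$ runs over the lattice points of $P$ other than the $b_i$, $k_c\in\NN$, and $\sum s_ib_i=m+\sum k_cc$. We will see that the $\Psi_m$ converge on an open subset of $\cM$, that they extend to the universal covering of $\cM$, and that
\[
\tau^{c_1}\Psi_m=\tau^{-\nu(m)}(\psi_m+o(1))\qquad(\tau\to0)
\]
for some $\psi_m\in H_X$ depending on $f$. We fix a branch at $f$.

Put $\hat v_i=v_i$ if $v_i\neq0$ and $\hat v_i=1$ otherwise, and let $\Gamma_v(D)=\prod_i\Gamma(\hat v_i+D_i)$. Define an antilinear involution of $H_X$ by
\begin{equation}\label{eq:kappa}
\kappa\big(x(D)\un_v\big)=(-1)^{n-|\rho(v)|}\,\frac{\Gamma_v(-D)}{\Gamma_{v^*}(D)}\;\overline x(-D)\,\un_{v^*}.
\end{equation}
Let $W^\bullet$ be the monodromy filtration of $c_1$, written decreasingly and centered at $n$. Thus $c_1W^j\subset W^{j+2}$, and $c_1^j:\gr_W^{n-j}\to\gr_W^{n+j}$ is bijective. For $\beta\in\QQ$, put
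\begin{equation}\label{eq:FO}
F_\beta=\langle\psi_m\mid\nu(m)\in\beta-\NN\rangle,\qquad
O^\beta=\kappa\Big(\sum_{j\in\ZZ}F_{j-\beta}\cap W^j\Big).
\end{equation}
We will show that $H_X=\bigoplus_\beta F_\beta\cap O^\beta$. Let $A_\infty$ be the operator equal to $\beta$ on $F_\beta\cap O^\beta$.

Put $\theta=\tau^{-1}$ and $\hPsi(\tau^ku^m)=\tau^k\tau^{A_\infty}\tau^{c_1}\Psi_m\in H_X(\!(\tau)\!)$. Let $\pi:H_X(\!(\tau)\!)\to H_X[\theta]$ discard the positive powers of $\tau$. For $e$ in a basis of $F_\beta\cap O^\beta$, write $e=\sum\lambda_m\psi_m$ with $\nu(m)\in\beta-\NN$, and put $p(e)=\sum\lambda_m\theta^{\beta-\nu(m)}u^m$. Extend $p$ to $H_X[\theta]$ by $\CC[\theta]$-linearity, and set
\[
\omega=p\sum_{j\geq0}(1-\pi\hPsi p)^j:H_X[\theta]\longrightarrow\CC[u^{\pm1}][\theta].
\]
The sum is finite on each element. Finally, let $q(t)$ be the power series in $t\in H_X$, without constant term, defined by the recursion
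\begin{equation}\label{eq:q}
q=\omega\Big(t+\pi\hPsi\sum_{k\geq2}\frac{(-1)^k}{k!}\tau^{k-1}q^k\Big).
\end{equation}
Let $Y(t)$ be the coefficient of $\tau^2$ in $\hPsi(e^{-\tau q(t)})$.

\begin{mtheorem}\label{th:explicit}
Let $f\in\cM$. The forms $\omega(e)\,du/u$, for $e\in H_X$, are M.~Saito's solution to the Birkhoff problem for $f$. One has $\hPsi\omega(e)=e+\tau Ze+O(\tau^2)$ for an endomorphism $Z$ of $H_X$, and the initial data of $\Frob(f)$ are $(A_0,A_\infty,g,\psi_0)$, where
\[
A_0=c_1+[A_\infty,Z]-Z,\qquad g(e,e')=\big(e,(-1)^{\Deg-\beta}e'\big)\quad\text{for }e'\in F_\beta\cap O^\beta.
\]
Moreover, $\Frob(f)$ is the germ $(H_X,0)$ with constant metric $g$, unit $\psi_0$, Euler field $A_0\psi_0+(1-A_\infty)t$, and product $e\star_te'=\partial_e\partial_{e'}Y(t)$.
\end{mtheorem}

The last assertion is needed because the initial data need not determine the germ when $A_0$ has multiple eigenvalues. It gives each Taylor coefficient of the potential as a finite expression in the coefficients of the series \eqref{eq:Psi}.

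\subsection{}
Let $B$ be a set of lattice points of $\partial P$ containing $b_1,\dots,b_r$. Let $\cM_B\subset\cM$ consist of the $f$ whose monomials on $\partial P$ belong to $B$; the interior coefficients are free. For $C\in\Sigma_P$, let $C^\circ$ be its relative interior and let $\Lambda_C$ be the group generated by $B\cap C$. Consider the condition
\begin{equation}\tag{$\mathrm R_B$}\label{eq:R}
C\in\Sigma_P,\quad m,m'\in C^\circ\cap L,\quad m+m'\in\Lambda_C\ \Longrightarrow\ \nu(m)+\nu(m')\geq\dim C.
\end{equation}
It does not involve $\Sigma$. Let $O_X^\beta\subset H_X$ be spanned by the classes whose degree lies in $\beta+\NN$. Our main result is the following.

\begin{mtheorem}\label{th:main}
The following properties are equivalent:
\begin{enumerate}
\item $\Frob(f)$ is equivalent to $\QH(X)$ for every $f\in\cM_B$;
\item the germs $\Frob(f)$, $f\in\cM_B$, are equivalent to one another;
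\item Condition \eqref{eq:R} holds.
\end{enumerate}
If they hold, then $O^\bullet=O_X^\bullet$ on $\cM_B$, and for $f\in\cM_B$ near the large radius limit, $\Frob(f)$ is isomorphic to the germ of $\QH(X)$ at the mirror point of $f$. If they fail, each equivalence class of germs is attained only on a subset of measure zero of $\cM_B$.
\end{mtheorem}

There is also an obstruction which applies to all Laurent polynomials at once.

\begin{mtheorem}\label{th:obstruction}
Assume that $\QH(X)$ is equivalent to $\Frob(f')$ for some convenient and nondegenerate Laurent polynomial $f'$, with any Newton polytope. Then
\begin{equation}\label{eq:semismall}
2|\sigma|-|\rho(v)|\geq\dim C(\sigma)
\end{equation}
for every box element $v$ and every cone $\sigma\in\Sigma$ containing $\rho(v)$.
\end{mtheorem}

\begin{mcorollary}
\textup{(1)} Let $X$ be a toric Fano orbifold, and let $f$ be the sum of $\sum_ia_iu^{b_i}$, with all $a_i\neq0$, and of any combination of interior monomials. Then $\Frob(f)$ is equivalent to $\QH(X)$.

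\textup{(2)} Let $X$ be a weak Fano toric manifold. If its anticanonical morphism is semismall, then $\Frob(f)$ is equivalent to $\QH(X)$ for every $f\in\cM$. Otherwise no canonical Frobenius structure is equivalent to $\QH(X)$.
\end{mcorollary}

Theorem~2 of \cite{DS2} is recovered in Example~\ref{ex:wps}. The threefold $\PP(\mathcal O\oplus\mathcal O(-3))$ over $\PP^2$ falls under the last assertion of (2).

\subsection{}
Mirror theorems for toric varieties and stacks are proved in \cite{Ir1,RS,CCIT1,CCIT2}. They recover $\QH(X)$ from $f$ by means of an opposite filtration chosen at the large radius limit. We use them in \S\ref{sec:quantum}; our question is whether this choice is the canonical one. When $P$ is simplicial and $f$ is supported on its vertices, the mixed Hodge structure is described in \cite{Sa3,Wang,Do2}, and Wang \cite{Wang} obtains a solution to the Birkhoff problem. Part (1) of the corollary is close to what can be deduced from these works and from \cite{Ir1}. The general computation and the exact criterion are, to our knowledge, new. Douai \cite{Do1} has shown that the canonical structure is preserved by deformations of the interior coefficients, so that the issue in Theorem~\ref{th:main}(2) is the boundary coefficients.

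Several tools are borrowed. The series \eqref{eq:Psi} are those of \cite{BH,CCIT2}. Formula \eqref{eq:kappa} is Iritani's $\widehat\Gamma$-real structure \cite{Ir1}; we include a proof that needs no assumption on the lattice. The recursion \eqref{eq:q} is a form of the perturbative method of \cite{Bar,LLS}. The role of hard Lefschetz conditions in comparing Frobenius manifolds appears in \cite{CIT,Ir2}, and antiholomorphic opposite filtrations are studied for local $\PP^2$ in \cite{CI}. The pure sheaf of \S\ref{ss:sheaf} comes from \cite{BM}.

\begin{remark*}
One point is left open. If $X$ is an orbifold which satisfies \eqref{eq:semismall} but not \eqref{eq:R}, then $\QH(X)$ may still be attained on a subset of measure zero of $\cM_B$ (Example~\ref{ex:114}). We have no combinatorial description of this subset.
\end{remark*}

\section{Opposite filtrations and Frobenius structures}\label{sec:recall}

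\subsection{The Newton filtration}\label{ss:newton}
We recall the results of \cite{Kou} and \cite[\S4]{DS1}. For a linear form $\xi$ on $L$, put $\partial_\xi u^m=\xi(m)u^m$. The Gauss-Manin system $G$ is the quotient of $\CC[u^{\pm1},\tau^{\pm1}]$ by the images of the operators $\partial_\xi-\tau\partial_\xi f$. One has $\partial_\tau u^m=-fu^m$ in $G$. The class of $1$ is the volume form $\omega_0=du/u$.

The Brieskorn lattice $G_0$ is the image of $\CC[u^{\pm1}][\theta]$. It is free of rank $\mu=n!\vol P$ over $\CC[\theta]$. The step $V_\beta G$ of the $V$-filtration is spanned by the $\tau^ku^m$ with $\nu(m)-k\leq\beta$, and $G_0\cap V_\beta G$ by those with $k\leq0$. In particular $G_0\cap V_0G=\CC\omega_0$.

Put $H_\alpha=\gr^V_\alpha G$ for $\alpha\in[0,1[$, $H=\bigoplus H_\alpha$, and $H_\beta=H_{\beta-\lfloor\beta\rfloor}$ for $\beta\in\QQ$. Let $N=-(\tau\partial_\tau+\alpha)$ on $H_\alpha$. Denote by $[m]\in H_{\nu(m)}$ the class of $\tau^{\lfloor\nu(m)\rfloor}u^m$. The filtration induced by the $\tau^pG_0$ is
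\[
F_\beta=\langle[m]\mid\nu(m)\in\beta-\NN\rangle\subset H_\beta.
\]
The space $\bigoplus_\beta F_\beta/F_{\beta-1}$ is the graded Milnor ring
\[
R=\gr^\nu\CC[u^{\pm1}]/(\partial_\xi f),
\]
where $f$ is taken in degree $1$, and $N$ induces multiplication by $f$ on it. The Hilbert series of $R$ is $(1-z)^n\sum_mz^{\nu(m)}$. This is also the Hilbert series of $H_X$ \cite{BCS}.

Monomials which form a basis of $R$ form a basis of $G_0$. Hence all these objects form vector bundles over $\cM$. The connection $\nabla_{a_c}=\partial_{a_c}-\tau u^c$ preserves $V_\bullet G$. So $H$ is a flat bundle with $\nabla F_\beta\subset F_{\beta+1}$, and $\nabla_{a_c}$ induces on $R$ multiplication by $-u^c$, taken in degree $1$. This is zero if $c$ is interior to $P$.

\subsection{Hodge theory}\label{ss:hodge}
The integrals $\int_\delta e^{-\tau f}\eta$ over the cycles $\delta\in H_n(U,\operatorname{Re}\tau f\gg0;\QQ)$ define a rational structure on $H$, as follows \cite[\S6 and Appendix]{DS2}. For $\eta\in V_\alpha G$, the function $\tau^\alpha\int_\delta e^{-\tau f}\eta$ is asymptotic to a polynomial in $\log\tau$. Its constant term defines a linear form $\lambda_\delta$ on $H$, and $H_\QQ$ is the set where all $\lambda_\delta$ are rational. The cycles form a local system on $\cM\times\CC^*$ and the integrals are horizontal \cite[\S3.3]{Ir1}. Let $\kappa$ be the conjugation of $H$, and let $W^\bullet$ be the monodromy filtration of $N$, indexed as in \S\ref{ss:thm1}.

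By \cite{Sa1,Sa2}, $(F,W,\kappa)$ is, after reindexing, a mixed Hodge structure of which $2i\pi N$ is a morphism. Its Deligne bigrading is $H=\bigoplus I^{\beta,\gamma}$, with $\beta+\gamma\in\ZZ$ and $I^{\beta,\gamma}\subset H_\beta$. It satisfies
\[
F_\beta=\bigoplus_{\beta'\in\beta-\NN}I^{\beta',\bullet},\qquad
W^j=\bigoplus_{\beta+\gamma\geq j}I^{\beta,\gamma},\qquad
\kappa I^{\beta,\gamma}\subset I^{\gamma,\beta}+\sum_{k,l\geq1}I^{\gamma+k,\beta+l}.
\]
M.~Saito's filtration, as written in \cite[\S5]{DS2}, becomes in this indexing
\begin{equation}\label{eq:saito}
O_f^\beta=\kappa\Big(\sum_jF_{j-\beta}\cap W^j\Big).
\end{equation}
It follows that $\kappa O_f^\gamma=\bigoplus_{\gamma'\in\gamma+\NN}I^{\bullet,\gamma'}$ and $O_f^\beta=\bigoplus_{\beta'\in\beta+\NN}I^{\beta',\bullet}$. Therefore
\begin{equation}\label{eq:Wrecover}
W^j=\sum_\beta O_f^\beta\cap\kappa O_f^{j-\beta}.
\end{equation}

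\begin{lemma}\label{lem:limit}
Let $F^{(k)}\to F$ be filtrations, all of which form mixed Hodge structures with $(W,\kappa)$. Then $F^{(k)}_\beta\cap W^j\to F_\beta\cap W^j$.
\end{lemma}

\begin{proof}
For large $k$, $\dim F^{(k)}_\beta\cap W^j\leq\dim F_\beta\cap W^j$ for all $\beta$ and $j$. By Hodge symmetry, $\sum_\beta\beta\dim\gr^F_\beta W^j=\frac12\sum_{l\geq j}l\dim\gr_W^l$, and the same holds for $F^{(k)}$. So none of the inequalities is strict.
\end{proof}

In particular the $F_\beta\cap W^j$, and hence the $\kappa O_f^\beta$, are holomorphic subbundles of $H$ over $\cM$.

\subsection{Good filtrations}\label{ss:good}
Let $O^\bullet$ be a decreasing filtration with $NO^\beta\subset O^{\beta+1}$ and $H_\beta=F_{\beta-1}\oplus O^\beta$. It is induced by a unique logarithmic $\CC[\tau]$-lattice $E$, and $G=G_0\oplus\tau E$ \cite[Appendix~B]{DS1}. Let $S$ be the higher residue pairing. It is horizontal, and it is perfect on $G_0$ with values in $\theta^n\CC[\theta]$. A bar will denote the substitution $\tau\mapsto-\tau$ in its second argument. We call $O$ \emph{good} if $S(E,\overline E)\subset\tau^{-n}\CC[\tau]$.

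A good filtration and the form $\omega_0$ define a Frobenius structure $\Frob(f,O)$ on the base of a universal unfolding $\tilde f$ of $f$ \cite[\S\S2--4]{DS1}. The filtration $O_f$ is good, and $\Frob(f)=\Frob(f,O_f)$.

We use the following standard description of its Taylor expansion (cf.~\cite{Bar,LLS}). Let $x$ be the parameters of $\tilde f$. Parallel transport to $x=0$ identifies the completed Brieskorn lattice of $\tilde f$ with
\[
\cT=\text{image of }e^{-\tau(\tilde f-f)}\,\CC[u^{\pm1}][\theta][\![x]\!]\text{ in }G[\![x]\!].
\]
The pairing $S$ is perfect on $\cT$, with values in $\theta^n\CC[\theta][\![x]\!]$. The primitive form is the unique element $J$ of $\cT\cap(\omega_0+\tau E[\![x]\!])$. Flat coordinates $t\in E/\tau E$ are defined by $J\equiv\omega_0-\tau t$ modulo $\tau^2E$. For flat vector fields $e,e'$, the product, the Euler field $\gE$ and the metric are given by
\begin{equation}\label{eq:J}
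\partial_e\partial_{e'}J=-\tau\partial_{e\star e'}J,\qquad
\tau\partial_\tau J=\gE J,\qquad
g(e,e')=\tau^nS(\theta\partial_eJ,\overline{\theta\partial_{e'}J}).
\end{equation}
The quotient $\cT/\theta\cT$ is the Jacobian algebra of $\tilde f$, and $-\theta\partial_{x_j}$ acts on it by $\partial_{x_j}\tilde f$. These elements span the algebra. It is reduced, since the critical space of a universal unfolding is smooth.

The next two lemmas are proved in the Appendix.

\begin{lemma}\label{lem:continue}
Let $O$ be a horizontal filtration of $H$ near $f\in\cM$, which is good at $f$. For $f'$ close to $f$, the germs $\Frob(f',O)$ and $\Frob(f,O)$ are equivalent.
\end{lemma}

\begin{lemma}\label{lem:invariant}
Let $O,O'$ be good filtrations for convenient and nondegenerate Laurent polynomials $f,f'$. If $\Frob(f,O)$ and $\Frob(f',O')$ are equivalent, then $f$ and $f'$ have the same number of variables, and there is an isomorphism $H(f)\to H(f')$, defined over $\QQ$, which preserves the $H_\alpha$, commutes with $N$, and sends $O$ to $O'$.
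\end{lemma}

\section{The Gauss-Manin system}\label{sec:GM}

For a maximal cone $\sigma\in\Sigma$ and $c\in L$, write $c=\sum_{i\in\sigma}c_i^\sigma b_i$. For $c\in P$, put $y_{\sigma,c}=a_c\prod_{i\in\sigma}a_i^{-c^\sigma_i}$. Let $\cM^\epsilon$ be the set of Laurent polynomials supported on $P$ such that all $a_i\neq0$, and $|y_{\sigma,c}|<\epsilon$ whenever $c$ is not one of the $b_i$, $i\in\sigma$. The \emph{large radius limit} is the limit $\epsilon\to0$. It is approached along the rays
\begin{equation}\label{eq:ray}
a_i=e^{-h_i},\quad h=h^0+\lambda h^1,\quad\lambda\to+\infty,\qquad a_c=0\text{ for the other }c,
\end{equation}
where $h^0\in\RR^r$ and $\sum h_i^1D_i$ is ample. These rays lie in $\cM_B$ for large $\lambda$.

For $\sigma\in\Sigma$ containing $\rho(v)$, put
\[
\phi_{\sigma,v}=\prod_{i\in\sigma\smallsetminus\rho(v)}D_i\cdot\un_v.
\]
These are positive multiples of classes of orbit closures. They are therefore nonzero and they span $H_X$. If $\sigma(s)\in\Sigma$, then $T_s$ is $\phi_{\sigma(s),v}$ times a unit of $\CC[\![D]\!]$.

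For $m\in L$, let $s(m)\in\QQ^r_{\geq0}$ be its coordinates in the cone of $\Sigma$ containing it. If $m=v+\sum_{i\in\sigma\smallsetminus\rho(v)}b_i$, then $T_{s(m)}=\phi_{\sigma,v}$, which has degree $\nu(m)$. We fix points $m_1,\dots,m_\mu$ of this form such that the $T_{s(m_j)}$ are a basis of $H_X$. Let $F^X_\beta$ be spanned by the classes whose degree lies in $\beta-\NN$.

\begin{proposition}\label{prop:series}
For small $\epsilon$, one has $\cM^\epsilon\subset\cM$, and the series $\Psi_m$ converge on $\cM^\epsilon$ for $0<|\tau|<2$. The map $\Psi:\tau^ku^m\mapsto\tau^k\Psi_m$ is a horizontal trivialization of $G$, and so extends to the universal covering of $\cM\times\CC^*$. It induces a horizontal isomorphism
\[
\psi:H\longrightarrow H_X,\qquad[m]\longmapsto\psi_m,
\]
which takes $N$ to $c_1$. At the large radius limit, $a^D\psi(F_\beta)$ tends to $F^X_\beta$, where $a^D=\prod_ia_i^{D_i}$.
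\end{proposition}

\begin{proof}
\emph{Nondegeneracy.} Suppose that there are degenerate polynomials in $\cM^\epsilon$ for a sequence $\epsilon\to0$. After extraction, we get a proper face $\Delta$ of $P$ and points $u\in U$ with $\sum_{c\in\Delta}a_cu^c\,c=0$. Rescaling $u$, we may assume that $\max_{c\in\Delta}|a_cu^c|=1$ and that each $a_cu^c$, $c\in\Delta$, converges. Let $I$ be the set of the $c$ with nonzero limit, and let $\sigma$ be a maximal cone containing $\sum_{c\in I}c$. The coordinates of this point in $\sigma$ are nonnegative, and involve only points $b_i\in\Delta$. Hence $\prod_I|a_cu^c|\leq\prod_I|y_{\sigma,c}|$. This forces $I\subset\{b_i\mid i\in\sigma\}$, and the limit of the relation contradicts linear independence.

\emph{Convergence.} Consider a nonzero term of \eqref{eq:Psi} and a maximal cone $\sigma\supset\sigma(s)$. Put $k_{b_j}=-s_j\in\NN$ for $j\notin\sigma$. Then $k_c$ is defined for all $c\in P\cap L$ other than the $b_i$, $i\in\sigma$, and $s_i=m_i^\sigma+\sum k_cc_i^\sigma$ for $i\in\sigma$. Let $\ell$ be the linear form which agrees with $\nu$ on $\sigma$. Since $\ell\leq\nu$,
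\[
\beta:=\sum_{i\in\sigma}s_i-\sum_ck_c=\ell(m)-\sum_ck_c(1-\ell(c))\leq\nu(m).
\]
The term is $\tau^{-\beta-c_1}a^{-D}\prod_{i\in\sigma}a_i^{-m^\sigma_i}\prod_cy_{\sigma,c}^{k_c}$ times a constant vector.

Let $\zeta$ run over the numbers $s_i$ ($i\in\sigma$) and $-k_c$, and put $K=1+\sum|\zeta|$. By Stirling's formula the constant vector has norm at most $C_1^K\prod|\zeta|^\zeta$. Since $|\zeta|^\zeta\leq K^\zeta e^K$, this is at most $C_2^KK^{\nu(m)}$. Moreover $K\leq C_3\sum k_c+O_m(1)$, and the constants $C_i$ do not depend on $m$. This gives normal convergence for a small $\epsilon$ independent of $m$. It also gives the expansion $\tau^{c_1}\Psi_m=\tau^{-\nu(m)}(\psi_m+o(1))$, in which the coefficient of $\tau^{-\beta}$ lies in the sectors with $\nu(v)\equiv\beta\bmod\ZZ$.

\emph{Horizontality.} Let $e_i$ be the basis of $\ZZ^r$. We have $T_{s+e_i}=(s_i+D_i)T_s$. Indeed, this is the recursion for $(x)_k$, except when $\sigma(s)$ is a cone and $\sigma(s+e_i)$ is not. In that case $s_i=0$, and $D_iT_s=0$ is a Stanley-Reisner relation. It follows that $\partial_{a_c}\Psi_m=-\tau\Psi_{m+c}$ for every $c\in P\cap L$.

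Since $\sum_i\xi(b_i)D_i=0$, each term of $\Psi_m$ is an eigenvector of $\sum_c\xi(c)a_c\partial_{a_c}$ with eigenvalue $-\xi(m)$. Thus $\xi(m)\Psi_m=\tau\sum_c\xi(c)a_c\Psi_{m+c}$, and $\Psi$ is well defined on $G$. Finally $\Psi_m$ depends only on the products $\tau a_c$, so $\partial_\tau\Psi_m=-\sum_ca_c\Psi_{m+c}$. Hence $\Psi$ is horizontal. The lattices $V_\beta G$ are logarithmic along $\tau=0$ over all of $\cM$, so the form of the expansion persists under continuation. The leading coefficients define $\psi$, and $\psi N=c_1\psi$.

\emph{The limit.} Put $y_c=a_ca^{-s(c)}$. The term $(s,k)$ of $a^{s(m)+D}\tau^{c_1}\Psi_m$ involves the monomial $a^dy^k$, where $d=s(m)+\sum k_cs(c)-s$. This $d$ is a relation between the $b_i$ which is nonnegative outside a cone, so it lies in the Mori cone of $X$. Every such monomial with $(d,k)\neq0$ tends to $0$ at the large radius limit. Therefore
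\begin{equation}\label{eq:limit}
a^{s(m_j)+D}\psi_{m_j}\longrightarrow T_{s(m_j)}.
\end{equation}
So $\psi$ is onto, hence bijective, and then $\Psi$ is a trivialization. Since $\dim F_\beta=\dim F_\beta^X$, the last assertion follows from \eqref{eq:limit}.
\end{proof}

From now on we identify $H$ with $H_X$ by $\psi$. The proof also shows that, on $\cM^\epsilon$, the $u^{m_j}$ form a basis of $R$, hence of $G_0$. The loop $a_j\mapsto e^{2i\pi}a_j$ lies in $\cM^\epsilon$ and multiplies $\Psi$ by
\begin{equation}\label{eq:monodromy}
M_j=e^{-2i\pi(v_j+D_j)}\quad\text{on }\CC[D]\un_v.
\end{equation}

Suppose that $A$ is a semisimple operator which splits a filtration $O$ as in \S\ref{ss:good}, and that $[A,c_1]=c_1$. Then $\tau^A\tau^{c_1}\Psi$ identifies $\CC(\!(\tau)\!)\otimes G$ with $H_X(\!(\tau)\!)$, and takes $\tau\partial_\tau$ to
\begin{equation}\label{eq:gauge}
\tau\partial_\tau-A-\tau c_1.
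\end{equation}
The inverse image of $H_X[\![\tau]\!]$ in $G$ is therefore a logarithmic lattice inducing $O$, so it is the lattice $E$. Give $\theta^je$ the \emph{order} $j+\beta$ when $Ae=\beta e$. Then the $V$-filtration becomes the filtration by the order.

\section{Quantum cohomology and higher residue pairings}\label{sec:quantum}

Put $\hPsi_X=\tau^{\Deg}\tau^{c_1}\Psi$. The following is a version of the mirror theorems of \cite{Ir1,CCIT2}, in the form that we need.

\begin{proposition}\label{prop:mirror}
For small $\epsilon$ and $f\in\cM^\epsilon$, the filtration $O_X$ is good, and $\Frob(f,O_X)$ is isomorphic to the germ of $\QH(X)$ at a point, called the mirror point of $f$. For every $f\in\cM$ one has, up to a nonzero constant,
\begin{equation}\label{eq:pairing}
S(\eta,\overline{\eta'})=\tau^{-n}\big(\hPsi_X\eta\,(\tau),\ \hPsi_X\eta'\,(-\tau)\big).
\end{equation}
\end{proposition}

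\begin{proof}
The filtration $O_X$ is stable under $a^D$ and opposite to $F^X$. By Proposition~\ref{prop:series}, it is opposite to $F$ on $\cM^\epsilon$.

Take $\tilde f=f+\sum_jx_ju^{m_j}$ and $I=a^{\tau D}\hPsi_X(e^{-\tau(\tilde f-f)})$. We regard $I$ as a series in the Novikov monomials $Q^d=a^d$, the $y_c$, and the $y_j=x_ja^{-s(m_j)}$. With $z=-\theta$, the series $zI$ is, term by term, the extended $I$-function of $X$ for the extension set consisting of the points $c$ and $m_j$. The mirror theorem \cite[Theorem~31 and Corollary~32]{CCIT1} says that it lies, with the usual sign change of $z$, on Givental's cone.

Let $M$ be the matrix sending $T_{s(m_j)}$ to
\[
z\partial_{y_j}I=a^{s(m_j)+\tau D}\,\hPsi_X(e^{-\tau(\tilde f-f)}u^{m_j}).
\]
It is the identity at $Q=y=0$, and its columns are tangent to the cone. The tangent spaces to the cone are the modules $\LL(t')H_X[z]$, where $\LL(t')=1+O(\tau)$ is the unitary fundamental solution given by descendant invariants \cite{Tseng}. Hence
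\[
M=\LL(t')M_+
\]
for some series $t'$ vanishing at the origin, and an invertible $M_+$ whose coefficients are polynomial in $\theta$.

This factorization converges at each order in $x$. Indeed, $M_+^{-1}e=(\pi M)^{-1}e$ for $e\in H_X$, where $\pi M$ acts on $H_X[\theta]$. At $x=0$ the operator $\pi M$ does not increase the order. It induces only finitely many distinct matrices on the graded pieces, and by \eqref{eq:limit} they are close to the identity. So $\pi M$ is invertible for small $\epsilon$. The Taylor coefficients in $x$ of $M_+$ and of $t'$ are thus holomorphic on a common neighbourhood of $Q=y=0$.

By the divisor equation, $\hPsi_X(\cT)$ is spanned by the columns of the fundamental solution at the point $t=t'+\sum_i(\log a_i)D_i$, with Novikov variables set to $1$. The element $\hPsi_X(\omega_0)$ has order $0$, so it is a nonzero constant multiple of $1+O(\tau)$. By uniqueness, $\hPsi_X(J)$ is the same multiple of the $J$-function $a^{-\tau D}\LL(t')1$ of $X$. In view of \eqref{eq:gauge}, the first two equations of \eqref{eq:J} become the quantum differential equation and the homogeneity of this function. So the flat coordinates, products and Euler fields agree.

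It remains to prove \eqref{eq:pairing}, which also implies that $O_X$ is good and that the metrics agree. Let $S'$ be its right-hand side. It is horizontal by \eqref{eq:gauge}. By unitarity of $\LL$, it is perfect on $\cT$ with values in $\theta^n\CC[\theta][\![x]\!]$. Hence $S'=S(\varphi\,\cdot,\cdot)$ for an automorphism $\varphi$ of $(G,\partial_\tau)$ which preserves $\cT$.

On $\cT/\theta\cT$, $\varphi$ commutes with the $\theta\partial_{x_j}$, so it is multiplication by an element of the Jacobian algebra. Since $\varphi$ preserves $G_0\cap V_0G=\CC\omega_0$, this element is a constant $\lambda$ at $x=0$. The characteristic polynomial of the horizontal map $\varphi$ has constant coefficients, so $\varphi-\lambda$ is nilpotent. Suppose $\varphi\neq\lambda$, and let $k$ be maximal such that $\tau^k(\varphi-\lambda)$ preserves $\cT$. This operator induces a nonzero nilpotent element of the Jacobian algebra, which is reduced. Hence $\varphi=\lambda$.

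Both sides of \eqref{eq:pairing} are horizontal with respect to $f$, so the identity extends to $\cM$.
\end{proof}

\section{M.~Saito's solution to the Birkhoff problem}\label{sec:saito}

The next lemma will be proved in \S\ref{sec:topology}.

\begin{lemma}\label{lem:conj}
Under $\psi$, the conjugation of $H$ is given by \eqref{eq:kappa}.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:explicit}]
By Proposition~\ref{prop:series}, Lemma~\ref{lem:conj} and \eqref{eq:saito}, the filtration $O$ of \eqref{eq:FO} is $O_f$. Hence $F_\beta\cap O^\beta=I^{\beta,\bullet}$, these spaces split $H_X$, and $[A_\infty,c_1]=c_1$. By \eqref{eq:gauge}, the canonical lattice is $E=\hPsi^{-1}(H_X[\![\tau]\!])$.

For $e\in F_\beta\cap O^\beta$ we have $\tau^{c_1}\Psi(p(e))=\tau^{-\beta}(e+o(1))$. So $1-\pi\hPsi p$ strictly lowers the order on $H_X[\theta]$, where the orders form a discrete subset of $[0,\infty[$. Thus $\omega$ is well defined and $\pi\hPsi\omega=1$. In particular $\omega$ induces an isomorphism $H_X\to G_0\cap E$, and $\omega(\psi_0)=\omega_0$.

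In this basis the connection has the Birkhoff form $\tau\partial_\tau\omega(e)=-\omega(\tau A_0e+A'e)$. Applying $\hPsi$, we get
\[
(\tau\partial_\tau-A_\infty-\tau c_1)(1+\tau Z+\cdots)=-(1+\tau Z+\cdots)(\tau A_0+A').
\]
The terms in $\tau^0$ and $\tau^1$ give $A'=A_\infty$ and the formula for $A_0$.

Let $e,e'$ be eigenvectors of $A_\infty$ with eigenvalues $\gamma,\beta$. By \eqref{eq:pairing},
\[
\tau^nS(\omega(e),\overline{\omega(e')})=\tau^{n-\beta-\gamma}\big[(e,(-1)^{\Deg-\beta}e')+o(1)\big].
\]
Since $O_f$ is good, the left-hand side is a constant, and it vanishes unless $\beta+\gamma=n$. This gives the formula for $g$.

Equation \eqref{eq:q} implies $\pi\hPsi\big(\theta(1-e^{-\tau q})\big)=t$. That is,
\begin{equation}\label{eq:Jq}
\hPsi(e^{-\tau q})=\hPsi(\omega_0)-\tau t+O(\tau^2).
\end{equation}
Write $q=q_0+\theta q_1$ with $q_0$ independent of $\theta$. The linear part of $q_0$ maps $H_X$ isomorphically onto $G_0/\theta G_0$. So each truncation of $f+q_0$ is a universal unfolding of $f$, and $e^{-\tau q}=e^{-\tau q_0}e^{-q_1}$ belongs to the corresponding module $\cT$. By \eqref{eq:Jq}, it is the primitive form $J$, and $t$ is the flat coordinate. The coefficient of $\tau^2$ in the first equation of \eqref{eq:J} gives the product. The second equation, taken modulo $\tau^2E$, gives the Euler field.
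\end{proof}

\section{Variation of the canonical structure}\label{sec:variation}

\subsection{The weight filtration}
Give $\phi_{\sigma,v}$ the weight $2|\sigma|-|\rho(v)|$. This defines a grading of $H_X$. Let $W_X^j$ be spanned by the classes of weight $\geq j$. By \eqref{eq:kappa}, $\kappa$ maps the ideal $(D)^k\un_v$ onto $(D)^k\un_{v^*}$. Since $\nu(v)+\nu(v^*)=|\rho(v)|$, it follows that $(F^X,W_X,\kappa)$ is a mixed Hodge structure, and that
\begin{equation}\label{eq:standard}
\kappa O_X^\beta=\sum_jF^X_{j-\beta}\cap W_X^j,\qquad
W_X^j=\sum_\beta O_X^\beta\cap\kappa O_X^{j-\beta}.
\end{equation}

\begin{lemma}\label{lem:HL}
One has $\phi_{\sigma,v}\in W^{\dim C(\sigma)}$. The equality $W=W_X$ is equivalent to \eqref{eq:semismall}, and it is implied by \eqref{eq:R}.
\end{lemma}

\begin{proof}
The class $c_1$ is the pull-back of an ample class by the anticanonical morphism from $X$ to the toric variety of $\Sigma_P$. This morphism maps the orbit of $\sigma$ onto the orbit of $C(\sigma)$, which has dimension $n-\dim C(\sigma)$. So $c_1^{n-\dim C(\sigma)+1}\phi_{\sigma,v}=0$. The first assertion follows, since $\ker c_1^{k+1}\subset W^{n-k}$. As $\phi_{\sigma,v}\neq0$, it also shows that $W=W_X$ implies \eqref{eq:semismall}.

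Conversely, \eqref{eq:semismall} says that the anticanonical morphism is semismall on the orbit closure of each $\rho(v)$. This variety is rationally smooth, so the direct image of its constant sheaf is a shifted pure perverse sheaf. The hard Lefschetz theorem \cite[6.2.10]{BBD} (see also \cite{dCM}) then holds for $c_1$ on $\CC[D]\un_v$. This means that $W=W_X$.

Finally, the points $m=v+\sum_{\sigma\smallsetminus\rho(v)}b_i$ and $m'=v^*+\sum_{\sigma\smallsetminus\rho(v)}b_i$ lie in $C(\sigma)^\circ$, and their sum lies in $\Lambda_{C(\sigma)}$. For this pair, \eqref{eq:R} is \eqref{eq:semismall}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:obstruction}]
By Proposition~\ref{prop:mirror} and Lemma~\ref{lem:invariant}, there is a real isomorphism $H(f')\to H_X$ which takes $N$ to $c_1$ and $O_{f'}$ to $O_X$. Comparing \eqref{eq:Wrecover} with \eqref{eq:standard} gives $W=W_X$. Now apply Lemma~\ref{lem:HL}.
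\end{proof}

\subsection{Necessity of the condition}

\begin{proposition}\label{prop:necessary}
If $O_f$ is horizontal on $\cM_B$, then \eqref{eq:R} holds.
\end{proposition}

\begin{proof}
Let $\mathcal Y_m\subset H_X$ be spanned by all the values of $\psi_m$ on $\cM_B\cap\cM^\epsilon$. We claim that
\begin{equation}\label{eq:Ym}
\mathcal Y_m=\sum\CC[D]\,\phi_{\sigma,v},
\end{equation}
where the sum is over the pairs with $\rho(v)\subset\sigma$, $m\in C(\sigma)$ and $v-m\in\Lambda_{C(\sigma)}$.

The function $\psi_m$ is the sum of the terms of \eqref{eq:Psi} with $\sum s_i-\sum k_c=\nu(m)$, taken at $\tau=1$. Distinct terms have distinct monomials in $a$, and $a^{-D}$ is a polynomial in the $\log a_i$. Hence $\mathcal Y_m$ is the sum of the modules $\CC[D]T_s$ over the terms that occur on $\cM_B$.

Take such a term, with $\sigma=\sigma(s)$ and box element $v$. Choose $n_i\in\NN$ so that $s_i+n_i$ is positive for $i\in\sigma$ and zero otherwise. The point
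\[
\sum(s_i+n_i)b_i=m+\sum k_cc+\sum n_ib_i
\]
lies in $C(\sigma)^\circ$, and its degree is $\nu(m)+\sum k_c+\sum n_i$. This is the case of equality in the subadditivity of $\nu$. So all summands on the right lie in $C(\sigma)$, and each $c$ with $k_c>0$ lies on $\partial P$, hence in $B$. Thus $m\in C(\sigma)$ and $v-m\in\Lambda_{C(\sigma)}$.

Conversely, take a pair $(\sigma,v)$ as in \eqref{eq:Ym}. The point $\sum_{i\in\sigma}b_i$ lies in $C(\sigma)^\circ$. So a multiple of it is a combination of all the elements of $B\cap C(\sigma)$ with positive integer coefficients. For a suitable $l$ we therefore have
\[
v+l\sum_{i\in\sigma}b_i=m+\sum_{c\in B\cap C(\sigma)}k_cc,\qquad k_c\in\NN.
\]
Moving the $b_i$ to the left gives a term of $\psi_m$ with box element $v$ and $\sigma(s)\subset\sigma$. Then $\phi_{\sigma,v}\in\CC[D]T_s$, which proves \eqref{eq:Ym}.

Let now $C,m,m'$ be as in \eqref{eq:R}, and put $j=\dim C$. The conditions $m\in C(\sigma)$ and $m'\in C(\sigma)$ both mean $C\subset C(\sigma)$. In that case $m+m'$ and $v+v^*$ lie in $\Lambda_{C(\sigma)}$. Since $\kappa(\CC[D]\phi_{\sigma,v})=\CC[D]\phi_{\sigma,v^*}$, we get $\kappa\mathcal Y_{m'}=\mathcal Y_m$. Moreover $\mathcal Y_{m'}\subset W^j$ by Lemma~\ref{lem:HL}. Hence, for every $f$,
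\[
\psi_{m'}\in F_{\nu(m')}\cap W^j\subset\kappa O_f^{\,j-\nu(m')}.
\]
The space on the right is constant by assumption, so it contains $\mathcal Y_{m'}$. Therefore $\mathcal Y_m\subset O_f^{\,j-\nu(m')}$.

The term $s=s(m)$, $k=0$ shows that $\psi_m\neq0$ for some $f$. For this $f$, the space $F_{\nu(m)}\cap O_f^{\,j-\nu(m')}$ is nonzero. The filtrations are opposite, so $\nu(m)\geq j-\nu(m')$.
\end{proof}

\subsection{Sufficiency of the condition}\label{ss:sheaf}
The filtration $W$ induces a filtration of $R=\gr^FH$. The maps $N^j:\gr_W^{n-j}\to\gr_W^{n+j}$ are isomorphisms of Hodge structures, so the induced filtration is the monodromy filtration of multiplication by $f$.

\begin{lemma}\label{lem:higgs}
Assume \eqref{eq:R}. For $f\in\cM_B$ and $c\in B$, multiplication by $u^c$ is zero on $\gr_WR$.
\end{lemma}

\begin{proof}
We use the sheaf $\cF$ on $\Sigma_P$ given by $\cF(C)=\CC[C\cap L]$, whose restriction maps kill the monomials outside a face. It is flabby, and its global sections are $\gr^\nu\CC[u^{\pm1}]$. Let $f_C$ be the part of $f$ supported on $C\cap\partial P$. Letting a linear form $\xi$ act by $\partial_\xi f_C$ makes $\cF$ a module over the sheaf of conewise polynomial functions. The function $\nu$ then acts by $f$. We denote reduction modulo the global linear forms by a bar, so that $R=\overline{\Gamma(\cF)}$.

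The ring $\cF(C)$ is Cohen-Macaulay, and its canonical module is the ideal $\CC[C^\circ\cap L]$ \cite[Theorem~6.3.5]{BrH}. By nondegeneracy, the $\partial_\xi f_C$ span a system of parameters. So $\cF(C)$ is free over the polynomial functions on $C$, which means that $\cF$ is a pure sheaf. The decomposition theorem \cite[Theorem~2.4]{BBFK}, \cite[Theorem~5.3]{BL} gives
\[
\cF\simeq\bigoplus_{C\in\Sigma_P}\cL_C\otimes K_C,\qquad
K_C=\operatorname{image}\big(\CC[C^\circ\cap L]\to\overline{\cF(C)}\big).
\]
Here $\cL_C$ is the equivariant intersection cohomology sheaf of the orbit closure of $C$.

\emph{Step 1: $u^cK_C=0$.} This is clear if $c\notin C$. Otherwise we use the perfect pairing $(x,x')\mapsto\operatorname{Res}(xx')$ between $\overline{\cF(C)}$ and $\overline{\CC[C^\circ\cap L]}$, given by the canonical module. The functional $\operatorname{Res}$ is supported in degree $\dim C$. It is also supported on $\Lambda_C$, because the duality respects the grading by $L/\Lambda_C$, for which the $\partial_\xi f_C$ have degree $0$. Suppose that $u^{m+c}\neq0$ in $\overline{\cF(C)}$ for some $m\in C^\circ$. Then there is $m'\in C^\circ$ with $m+m'\in\Lambda_C$ and $\nu(m)+\nu(m')+1=\dim C$. This contradicts \eqref{eq:R}.

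\emph{Step 2: a grading.} Grade $\cF$ by giving weight $2$ to linear forms, weight $\dim C$ to the generator of $\cL_C$ on $C$, and weight $0$ to $K_C$. The space $\overline{\Gamma(\cL_C)}$ is the intersection cohomology of a projective variety of dimension $n-\dim C$, on which $\nu$ acts as an ample class. By hard Lefschetz, the monodromy filtration of $f$ on $R$ is the filtration by weight. Multiplication by $u^c$ is an endomorphism of $\cF$, so it preserves this filtration. It acts on $\gr_WR$ through its component $\varphi$ of weight $0$. The subspace $K_C\subset\overline{\cF(C)}$ is stable under all endomorphisms of $\cF$ and has pure weight $\dim C$. So $\varphi K_C=0$ by Step~1.

\emph{Step 3: $\varphi=0$.} We use the support and cosupport conditions of intersection cohomology. For $C'\subsetneq C$, the module $\cL_{C'}(C)$ is generated in weights $<\dim C$, and its sections vanishing on $\partial C$ have weights $>\dim C$. Suppose that $C$ is a minimal cone on which $\varphi\neq0$. Then $\varphi$ maps $\cF(C)$ to the sections vanishing on $\partial C$. These have weights $\geq\dim C$, and their part of weight $\dim C$ is $1\otimes K_C$. So $\varphi$ kills all generators of weight $<\dim C$, and is nonzero on $K_C$. This contradicts Step~2.
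\end{proof}

\begin{proposition}\label{prop:sufficient}
If \eqref{eq:R} holds, then $O_f=O_X$ for all $f\in\cM_B$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:higgs} and \S\ref{ss:newton}, along $\cM_B$ we have
\[
\nabla(F_\beta\cap W^j)\subset F_\beta\cap W^j+F_{\beta+1}\cap W^{j+1}.
\]
By \eqref{eq:saito}, $\kappa O_f$ is therefore horizontal (compare \cite{Pe}). So it is a constant filtration $\kappa O$ of $H_X$. It is invariant under the monodromies \eqref{eq:monodromy}, hence under the logarithms of their unipotent parts, hence under $a^D$.

By Lemma~\ref{lem:HL}, $W=W_X$. So $a^D$ preserves $W$ and acts trivially on $\gr_W$. It follows that $(a^DF,W,\kappa)$ is a mixed Hodge structure, and that $a^DF_{j-\beta}\cap W^j\subset\kappa O^\beta$. Pass to the limit along a ray \eqref{eq:ray}. Proposition~\ref{prop:series} and Lemma~\ref{lem:limit} give $F^X_{j-\beta}\cap W^j\subset\kappa O^\beta$. By \eqref{eq:standard}, $O_X^\beta\subset O^\beta$. Both filtrations are opposite to $F$ on $\cM_B\cap\cM^\epsilon$, so they are equal.
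\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Assume (3). By Propositions~\ref{prop:sufficient} and~\ref{prop:mirror}, $\Frob(f)$ is the germ of $\QH(X)$ at the mirror point when $f\in\cM_B\cap\cM^\epsilon$. The space $\cM_B$ is Zariski open in a vector space, hence connected. So Lemma~\ref{lem:continue} gives (1). Clearly (1) implies (2).

Assume that (3) fails. By Proposition~\ref{prop:necessary}, the holomorphic map $f\mapsto\kappa O_f$ is not constant on the universal covering of $\cM_B$. Its fibres therefore have measure zero. By Lemma~\ref{lem:invariant}, on one equivalence class the filtration $O_f$ stays in one orbit of the countable group $\mathrm{GL}(H_\QQ)$. So each class has measure zero, and (2) fails.
\end{proof}

\begin{proof}[Proof of the corollary]
(1) Take $B=\{b_1,\dots,b_r\}$. The faces of $P$ are simplices with vertices in $B$, so the polynomials in question are nondegenerate. If $m,m'\in C^\circ$ and $m+m'\in\Lambda_C$, then the coordinates of $m+m'$ in the simplicial cone $C$ are positive integers. So \eqref{eq:R} holds.

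(2) Here $\partial P\cap L=\{b_1,\dots,b_r\}$, and \eqref{eq:semismall} is the semismallness condition $2|\sigma|\geq\dim C(\sigma)$. Assume that it holds. A point $m\in C^\circ\cap L$ is interior to some $\sigma$ with $C(\sigma)=C$, and $\nu(m)\geq|\sigma|\geq\frac12\dim C$. So \eqref{eq:R} holds. If it does not hold, apply Theorem~\ref{th:obstruction}.
\end{proof}

\begin{example}\label{ex:wps}
Let $\gcd(w_0,\dots,w_n)=1$ and $L=\ZZ^{n+1}/\ZZ w$. Let $b_0,\dots,b_n$ be the images of the basis vectors, and $f=\sum w_iu^{b_i}$. By the corollary and Theorem~\ref{th:main}, $O_f=O_X$.

The forms $\omega_k$ of \cite[\S3]{DS2} are monomials whose exponents $l\in\NN^{n+1}$ satisfy $l_i-1\leq w_i\min_j(l_j/w_j)$ for all $i$. A nonzero term of $\Psi(\omega_k)$ has $s=l-\lambda w$, with $s_j\leq0$ for some $j$. Hence all $s_i\leq1$. So the components of $T_s$ have degree at least $\sum\max(s_i,0)\geq\sum s_i$, and $\omega_k\in E$. The $\omega_k$ are thus the canonical basis. Together with their differential equation \cite[Proposition~3.2]{DS2}, this gives back \cite[Theorem~2]{DS2}.
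\end{example}

\begin{example}
Let $P$ be reflexive and $B=\partial P\cap L$. If $n=2$, Condition \eqref{eq:R} always holds. If $n=3$, it holds if and only if no facet of $P$ has an interior lattice point.
\end{example}

\begin{example}\label{ex:114}
Take $f=u_2^2(u_1+a+u_1^{-1})+u_2^{-1}$ with $a\neq\pm2$, and $X=\PP(1,1,4)$. For $B=\partial P\cap L$, Condition \eqref{eq:R} fails with $m=m'=v=(0,1)$. The space $H_{1/2}$ has the basis $\un_v,\un_{v^*}$, on which $c_1=0$. Formulas \eqref{eq:Psi} and \eqref{eq:kappa} give
\[
\psi_v=\varphi_1\un_v-\varphi_2\un_{v^*},\qquad
\kappa\un_v=\gamma\un_{v^*},\qquad\gamma=\Gamma(\tfrac14)^2/\Gamma(\tfrac34)^2,
\]
where $\varphi_1={}_2F_1(\frac14,\frac14;\frac12;\frac{a^2}4)$ and $\varphi_2=a\,{}_2F_1(\frac34,\frac34;\frac32;\frac{a^2}4)$. Hence
\[
O_f^{3/2}=\CC\big(\gamma^2\,\overline{\varphi_1}\,\un_{v^*}-\overline{\varphi_2}\,\un_v\big).
\]
This line varies antiholomorphically with $a$. The germ $\Frob(f)$ is equivalent to $\QH(X)$ for $a=0$, by the corollary. By Lemma~\ref{lem:invariant}, this happens for at most countably many $a$.
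\end{example}

\section{The positive orthant and proof of Lemma \ref{lem:conj}}\label{sec:topology}

Since $\Psi$ is a horizontal trivialization, each cycle $\delta$ defines a constant linear form on $H_X$, through which $\int_\delta e^{-\tau f}\eta$ is expressed in terms of $\Psi(\eta)$. Taking leading terms shows that this form is the $\lambda_\delta$ of \S\ref{ss:hodge}.

\subsection{The integral over the positive orthant}
Let $\delta=(\RR_+^*)^n$, for $\tau=1$ and $f$ on a ray \eqref{eq:ray}. We show that
\begin{equation}\label{eq:gamma}
\lambda_\delta(x\un_v)=\int_v\Gamma_v(D)\,x.
\end{equation}
The idea of reading the $\Gamma$-class from volumes of polytopes is that of \cite{AGIS}.

Write $u=e^y$ and $\rho=\rho(v)$. For $h\in\RR^r$, let $\vol_\rho(h)$ be the volume of
\[
\{y\mid\langle b_i,y\rangle=h_i\text{ for }i\in\rho,\ \langle b_j,y\rangle\leq h_j\text{ for }j\notin\rho\}
\]
with respect to $dy/\prod_{i\in\rho}d\langle b_i,y\rangle$. This function has polynomial growth. If $h\cdot D$ is ample, then $\vol_\emptyset(h)=\int_Xe^{h\cdot D}$. Differentiating with respect to the $h_i$, $i\in\rho$, gives $\vol_\rho(h)=\int_ve^{h\cdot D}$ for such $h$.

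For $i\in\rho$ put $t_i=\langle b_i,y\rangle-h_i$. For $j\notin\rho$ use
\[
\exp(-a_ju^{b_j})=\int_{t_j\geq\langle b_j,y\rangle-h_j}e^{t_j-e^{t_j}}\,dt_j.
\]
Fubini's theorem gives
\[
\prod_ia_i^{v_i}\int_\delta e^{-f}u^v\,\frac{du}u=\int_{\RR^r}\vol_\rho(h+t)\prod_je^{\hat v_jt_j-e^{t_j}}\,dt.
\]
The weight decreases exponentially in $|t|$, and $(h+t)\cdot D$ is ample when $|t|$ is less than a fixed multiple of $\lambda$. Since $\int_\RR e^{\zeta t-e^t}dt=\Gamma(\zeta)$ for $\operatorname{Re}\zeta>0$, the right-hand side is $\int_v\Gamma_v(D)e^{h\cdot D}+o(1)$ as $\lambda\to\infty$.

By the proof of Proposition~\ref{prop:series}, $\prod_ia_i^{v_i}\Psi_v$ equals $e^{h\cdot D}\un_v$ up to an exponentially small error. So the left-hand side is $\lambda_\delta(e^{h\cdot D}\un_v)+o(1)$. The two main terms are polynomials in $\lambda$, hence they are equal. At $\lambda=0$, the classes $e^{h^0\cdot D}\un_v$ span $\CC[D]\un_v$. This proves \eqref{eq:gamma}.

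\subsection{The conjugation}
For $k\in\ZZ^r$, put $M^k=\prod_jM_j^{k_j}$. The forms $\lambda_\delta\circ M^k$ come from the monodromy images of $\delta$, so they are real. Distinct box elements give distinct systems of eigenvalues in \eqref{eq:monodromy}. So the algebra generated by the $M_j$ contains the projectors onto the sectors, and the $D_j$. By \eqref{eq:gamma} and Poincar\'e duality, the forms $\lambda_\delta\circ M^k$ therefore span the dual of $H_X$. The conjugation is thus characterized by
\[
\lambda_\delta(M^k\kappa e)=\overline{\lambda_\delta(M^ke)}\qquad\text{for all }k\in\ZZ^r.
\]
Take $e=x(D)\un_v$. The substitution $D\mapsto-D$ multiplies $\int_v$ by $(-1)^{n-|\rho(v)|}$. Also $\int_v=\int_{v^*}$, and $v_j^*\equiv-v_j\bmod\ZZ$. Hence
\begin{align*}
\overline{\lambda_\delta(M^ke)}&=\int_v\Gamma_v(D)\,\overline x(D)\,e^{2i\pi\sum k_j(v_j+D_j)}\\
&=(-1)^{n-|\rho(v)|}\int_{v^*}\Gamma_v(-D)\,\overline x(-D)\,e^{-2i\pi\sum k_j(v_j^*+D_j)}.
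\end{align*}
By \eqref{eq:gamma}, this is the value of $\lambda_\delta\circ M^k$ on the right-hand side of \eqref{eq:kappa}. Lemma~\ref{lem:conj} is proved.\qed

\section*{Appendix}

We derive Lemmas~\ref{lem:continue} and~\ref{lem:invariant} from the general theory of Frobenius manifolds.

\begin{proof}[Proof of Lemma \ref{lem:continue}]
The argument is that of \cite{HM,Do1}. Apply the construction of \cite[\S\S2--3]{DS1} to the unfolding $f'+(\tilde f-f)$, with parameters $(f',x)$. The solution to the Birkhoff problem at $f$ extends to a basis of the Brieskorn lattice in which the pairing is constant and
\[
\nabla=d-(\tau A_0+A_\infty)\frac{d\tau}\tau-\tau\Phi.
\]
Here $A_\infty$ is constant, $d\Phi=0$, $\Phi\wedge\Phi=0$ and $dA_0=\Phi-[A_\infty,\Phi]$. The lattice spanned by this basis over $\CC[\tau]$ is stable under $\nabla_{a_c}$. So at $(f',0)$ it induces the parallel transport of $O$. There the first basis vector $e_0$ spans $G_0\cap V_0G$, so it is a multiple of $\omega_0$.

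Define $t$ by $dt=\Phi e_0$. This map is a local isomorphism on each slice $f'=\text{const}$. The vector $e_0$ is cyclic for the commuting values of $\Phi$, so $\Phi$ vanishes along the fibres of $t$. By the equations above, $\Phi$ and $A_0$ are then pulled back by $t$. So all the slices carry germs of one Frobenius manifold.
\end{proof}

Applied to the sum of two universal unfoldings of $f$, the same argument shows that the structure, written in the coordinates $t$, does not depend on the unfolding.

\begin{proof}[Proof of Lemma \ref{lem:invariant}]
A Frobenius manifold carries a flat connection on the pull-back of its tangent bundle to its product with $\CC^*$. Its $\tau$-component is $-(\tau\,\gE\star{}+A_\infty)d\tau/\tau$, where $1-A_\infty$ is the covariant derivative of $\gE$. For $\Frob(f,O)$, this is the Gauss-Manin system of the unfolding, with the lattice $E$. The largest eigenvalue of $A_\infty$ is $n$. The spaces $H_\alpha$, the operator $N$ and the filtration induced by $E$ are horizontal. So parallel transport along a path which realizes the equivalence gives an isomorphism $H(f)\to H(f')$ compatible with all of them. We must show that a multiple of it is rational.

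The eigenvalues $\zeta_k$ of $\gE\star{}$ are distinct outside a hypersurface. At such a point, let $\pi_k$ be the idempotents. A generic direction in the $\tau$-plane determines a basis $(\lambda_k)$ of horizontal linear forms, up to signs. It is characterized by
\[
\lambda_k(e)\sim\tau^{-n/2}e^{-\tau\zeta_k}\,g(e,\pi_k)/g(\pi_k,\pi_k)^{1/2}
\]
in a sector of opening greater than $\pi$. When the point or the direction moves, this basis changes by the action of the braid group. The matrices of this action have entries which are integer polynomials in the Stokes multipliers \cite[\S4]{Du}.

For $\Frob(f,O)$, the stationary phase formula identifies the $\lambda_k$, up to one common constant, with the integrals over Lefschetz thimbles \cite{Pham}. Their Stokes multipliers are intersection numbers, hence integers. The $\QQ$-span of the $\lambda_k$ is therefore preserved by analytic continuation, and it is a constant multiple of the span of the $\lambda_\delta$. The same holds for $\Frob(f',O')$. So the isomorphism maps $H(f)_\QQ$ onto a constant multiple of $H(f')_\QQ$.
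\end{proof}

\end{document}
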